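# Stale CSI Feedback in the Overloaded MISO Broadcast Channel: The Maddah-Ali–Tse Bound Is Not Tight, but Is Asymptotically Exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the sum degrees of freedom (DoF) $d$ of the broadcast channel with $M$ transmit antennas, $K>M$ single-antenna users, and completely outdated channel state information (CSI) at the transmitter. Maddah-Ali and Tse proved that $K/d\ge K/M+\frac12+\cdots+\frac1M$ and left open whether equality holds. We show that it fails for every $M\ge2$ and every $K\ge M+2$. The converse holds for arbitrary nonlinear codes. Its proof shows that a code meeting the bound would let pairs of confusable messages reveal more about the channel than their entropy allows. We then give a transmission method that comes within $1.43$ of the bound on $K/d$ for all $M$ and $K$. Hence the bound is asymptotically exact as $K$ grows, uniformly in $M$. The same constant gap holds along the whole trade-off between feedback frequency and DoF under periodic CSI feedback.

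## I. Introduction

Channel state information at the transmitter (CSIT) gives a multiplexing gain in the multiple-input single-output (MISO) broadcast channel even when it is independent of the current channel. Maddah-Ali and Tse (MAT) [2] discovered this gain and proved the outer bound

$$d\le \frac{K}{\tau_{\rm MAT}},\qquad \tau_{\rm MAT}=\sum_{k=1}^K\frac1{\min\{k,M\}}. \tag{1}$$

They achieved (1) for $K\le M$, and also for $(M,K)=(2,3)$. Lee and Heath [1] combined outdated and current CSIT through space-time interference alignment for $K=M+1$. They asked what happens when $K>M+1$, and whether the known outer bound [3] can be attained there.

### A. Two Questions for the Overloaded Channel

A base station usually serves more users than it has antennas. Two questions have remained open in this regime.

1. **Is the MAT bound tight?** Bound (1) comes from turning the channel into a physically degraded one. It is exact in all the cases solved in [2].
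2. **How large is the sum-DoF?** For fixed $M$ and growing $K$, the general scheme of [2, Theorem 4] saturates at $(M-1)/\ln M$, whereas (1) tends to $M$.

### B. Contribution

Write $\tau=K/d$ and $\eta_M=1+\frac12+\cdots+\frac1M$. For $K\ge M$ we have $\tau_{\rm MAT}=K/M+\eta_M-1$. Our main results give, for all $2\le M\le K-2$,

$$\frac KM+\eta_M-1+\frac1{255M^2}\ \le\ \tau\ \le\ \frac KM+\Big(1-\frac1M\Big)(1+\ln M). \tag{2}$$

The left inequality (Theorem 1) answers the first question in the negative. For example, no code achieves $8/5$ DoF with two antennas and four users. The constant is not optimized. What the theorem shows is that causality imposes a constraint that the degraded channel does not capture.

The right inequality (Theorem 2) answers the second question up to an absolute additive constant:

$$d=\frac{K}{K/M+\ln M+O(1)}.$$

For $M=8$ and $K=64$, it raises the achievable DoF from $3.37$ to $5.98$, against an outer bound of $6.59$. Theorem 3 extends this characterization to periodic feedback. We do not determine the exact value of $\tau$ within (2).

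In related work, the degraded-channel argument has been extended to multi-antenna receivers [5] and to partly current CSIT [3], [4]. The mixed-CSIT problem was solved for $K\le M$ in [6]. Converses for linear codes with hybrid CSIT appear in [7]. We know of no earlier improvement of (1). The origins of the tools used here are given in Section VII.

Section II describes the model, and Section III explains the converse through an example. Sections IV and V prove the outer and inner bounds. Section VI treats periodic feedback, Section VII compares techniques, and Section VIII concludes.

Logarithms are to base two unless written $\ln$. For a complex vector $v$, $[v]$ denotes entrywise rounding to the Gaussian integers. We put $[v]_a=[2^{-a/2}v]$ and $\lambda(v)=\lceil\log(1+\|v\|^2)\rceil$.

## II. System Model

### A. Signal Model

In slot $t\in\{1,\dots,n\}$, user $k$ receives

$$y_{k,t}=g_{k,t}x_t+z_{k,t}.$$

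Here $x_t\in\mathbb C^M$ satisfies $\frac1n\sum_t\mathbb E\|x_t\|^2\le P$. The noises and all entries of the row vectors $g_{k,t}$ are independent $\mathcal{CN}(0,1)$.

Let $G_t$ be the $K\times M$ channel matrix, and let $G_{C,t}$ consist of its rows in a set $C$. Put $G^t=(G_1,\dots,G_t)$ and $G=G^n$. The messages $W=(W_1,\dots,W_K)$ are independent and uniform. User $k$ decodes $W_k$ from its outputs and $G$.

### B. CSI Feedback Model

With *stale feedback*, $x_t$ is a function of $(W,G^{t-1})$. This model is used up to Section V.

With *periodic feedback* of frequency $\omega$, the input may also depend on $G_t$ in a fixed periodic set of slots of density $\omega$. This is Model 1 of [1], with all past CSI made available. Stale feedback is the case $\omega=0$.

### C. Sum-DoF

Let $C_\Sigma(P)$ be the sum capacity. Define $d(\omega)=\limsup_{P\to\infty}C_\Sigma(P)/\log P$ and $\tau(\omega)=K/d(\omega)$. We omit $\omega$ when it is zero. Our inner bounds also hold for the limit inferior.

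## III. Why the MAT Bound Cannot Be Met

This section is an informal guide for $M=2$ and $K=4$. The proof does not rely on it.

Meeting (1) means delivering eight symbols per five slots. Call a slot *open* to a user if that user's message and past outputs do not determine the input. Equality in (1) forces three properties:

- Each user has three open slots.
- Every open slot carries two fresh symbols, so at most four slots are open to anyone.
- A slot open to two users is open to all four.

If $A$ slots are open to all users, then $12\le4A+(4-A)$. Hence $A\ge8/3$.

Next consider two message vectors $W,W'$ that agree in user 1's message and outputs, and whose inputs differ only in these $A$ slots. Given $W$, the vector $W'$ has at most six symbols of entropy. Of these, $A$ remain once the channel is known. The pair therefore carries at most $6-A$ symbols of information about the channel.

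The pair reveals the direction of user 1's channel in $A$ slots. It can also be completed to a trapezoid of four message vectors whose other sides are aligned at two further users. In $A-2$ slots, this trapezoid predicts a relation between the channels of those two users.

Using all three pairs from $\{2,3,4\}$ gives $A+\frac32(A-2)\le6-A$. Thus $A\le18/7<8/3$, a contradiction.

A general code can mix slot types across power levels. The proof therefore counts levels instead of slots.

## IV. An Outer Bound on the Sum-DoF

**Theorem 1.** *With stale feedback and $2\le M\le K-2$,*

$$\tau\ \ge\ \tau_{\rm MAT}+\frac1{255M^2}.$$

*Proof.* Fix a large $P$ and a sequence of codes with vanishing error probability. Concatenate the $K!$ relabelings of each code. This preserves the sum rate and makes the entropies below symmetric in the users. Let every message have $b$ bits, and put

$$u=b/M,\qquad q=K-M.$$

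We write $\alpha\lesssim\beta$ when $\alpha\le\beta+O(n\log\log P)+o(n)$, and use $\simeq$ when both directions hold. Constants in $O(\cdot)$ depend only on $M$ and $K$. The $o(n)$ term is taken at fixed $P$.

### A. Discretization and Three Lemmas

Let $X_t=[x_t]$ and $Y_{k,t}=[g_{k,t}X_t]$. A symbol without a time index denotes the whole sequence. For a set $C$ of users, put $U_C=(W_C,Y_C)$.

The difference $y_{k,t}-Y_{k,t}$ has bounded second moment, so

$$I(W_k;y_k|Y_k,G)\le\sum_t\big(h(y_{k,t}-Y_{k,t})-h(z_{k,t})\big)=O(n).$$

Fano's inequality then gives

$$H(W_k|Y_k,G)\lesssim0. \tag{3}$$

By causality,

$$\sum_tH(X_t|X^{t-1},W_C,G^{t-1})=H(X|W_C,G)\le(K-|C|)b. \tag{4}$$

Let $\kappa_t$ be the largest of $2$, $\|G_t\|$, and the norms of the inverses of all $M\times M$ submatrices of $G_t$. Then $\mathbb E\log\kappa_t=O(1)$.

**Lemma 1 (Counting).** *Fix $G_t$ and $0\le a\le\ell$. The following hold up to factors $\kappa_t^{O(1)}$ in the number of possibilities.*

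1. *If $|C|=M$, then $Y_{C,t}$ determines $X_t$.*
2. *$[X_t]_a$ determines $[Y_{k,t}]_a$.*
3. *If $X_t$ lies in a given ball of radius $O(2^{\ell/2})$, then $Y_{k,t}$ has at most $2^\ell$ values.*
4. *If in addition $Y_{C,t}$ is given, with $|C|=M-1$, then $[X_t]_a$ has at most $2^{\ell-a}$ values.*

*Proof.* The first three claims count lattice points in balls. In the fourth, $X_t$ lies within distance $O(\kappa_t)$ of a known complex line. Inside the ball, this tube meets at most $\kappa_t^{O(1)}2^{\ell-a}$ grid cubes of side $2^{a/2}$. ∎

**Lemma 2 (Alignment reveals the channel).** *Suppose a standard Gaussian matrix $B$, with law $\mu$, lies almost surely in a set $\mathcal S(V)$ determined by a random variable $V$. Then*

$$I(B;V)\ge-\mathbb E\log\mu(\mathcal S(V)).$$

*In particular, if $B$ has $r$ rows and $\|Bv\|=O(1)$ for a vector $v$ determined by $V$, then $I(B;V)\ge r\,\mathbb E\lambda(v)-O(1)$.*

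*Proof.* A law supported on $\mathcal S$ has divergence at least $-\log\mu(\mathcal S)$ from $\mu$. For a standard Gaussian row $g$, the probability that $gv$ lies in a given disc of bounded radius is $O(2^{-\lambda(v)})$. ∎

We also apply Lemma 2 conditionally on variables independent of $B$, by absorbing them into $V$.

**Lemma 3 (Projection).** *Let $(X_t,R)$ be independent of $G_t$.*

*(a) For each user $m$,*

$$H(X_t|R,g_{m,t},Y_{m,t})\le(1-1/M)H(X_t|R)+O(1).$$

*(b) Let $C_1,\dots,C_4$ be sets of $M-1$ users. For any random index $J\in\{1,\dots,4\}$, possibly dependent on all the other variables,*

$$H(X_t|R,G_{C_J,t},Y_{C_J,t})\le H(X_t|R)/M+O(1).$$

*Proof.* (a) Lemma 1(1) and the identical laws of the rows give $H(X_t|R)\le M\,H(Y_{m,t}|R,g_{m,t})+O(1)$. The claim follows from the chain rule.

(b) Given $(X_t,R)$, the law of $G_{C_J,t}$ is at most four times the standard Gaussian law. Take $M$ conditionally independent copies $\mathbf B=(B_1,\dots,B_M)$ of this matrix. Then $I(X_t,R;\mathbf B)\le2M$. Therefore $M$ times the left side is at most

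$$\sum_{j=1}^M H(X_t|R,\mathbf B,[B_jX_t])+O(1).$$

Choose a unit vector in the kernel of each $B_j$. These vectors form a basis almost surely. Let $c_1,\dots,c_M$ be the rounded coordinates of $X_t$ in this basis.

Given $\mathbf B$, the vector $[B_jX_t]$ determines $(c_i)_{i\ne j}$, and the $M$ coordinates together determine $X_t$. Both statements hold up to lists of expected log-size $O(1)$. Indeed, the logarithms of the relevant singular values are integrable under the Gaussian law, and the law of $\mathbf B$ is at most $4^M$ times that law.

The $j$th term is thus at most $H(c_j|c_1,\dots,c_{j-1},R,\mathbf B)+O(1)$. These terms sum to at most $H(X_t|R)+O(1)$. ∎

### B. The Slack in the MAT Bound

We will couple several message vectors, each having the same joint law with $G$ as $W$. For such a vector $Z$, we write $X_t(Z)$, $U_C(Z)$, and so on, for the signals it produces on the same channel $G$. A *copy of $W$ over $V$* is drawn from the conditional law of $W$ given $V$, conditionally independently of $W$.

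Put

$$\Lambda(W,Z)=\sum_t\mathbb E\,\lambda\big(X_t(Z)-X_t(W)\big).$$

By the power constraint and Jensen's inequality, the integers $\lambda(\cdot)$ here have time-averaged mean $O(\log P)$. Their joint entropy is therefore $\lesssim0$. Revealing them and using Lemma 1 gives

$$H(Y_l(Z)|W,G)\lesssim\Lambda(W,Z)\quad\text{for every }l, \tag{5}$$

$$H(X(Z)|W,G)\lesssim\Lambda(W,Z)\quad\text{if }Y_C(Z)=Y_C(W)\text{ with }|C|=M-1. \tag{6}$$

For $|C|=c$ and $l\notin C$, define

$$F_c=H(Y_C|W_C,G),\qquad \sigma_c=F_c/c-H(Y_l|U_C,G).$$

Let $Z$ be a copy of $W$ over $(U_C,G)$. The difference $X_t(Z)-X_t(W)$ is a function of $(W,Z,G^{t-1})$, and $G_{C,t}$ maps it to a bounded vector. Applying Lemma 2 in each slot gives

$$c\,\Lambda(W,Z)\lesssim I(G;W,Z)\le(K-c)b-H(W|U_C,G)=F_c. \tag{7}$$

Together with (5), this shows that $\sigma_c\gtrsim0$.

By (3), $F_{c+1}\simeq F_c+H(Y_l|U_C,G)-b$. Equivalently,

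$$\frac{F_c}{c}\simeq\frac{F_{c+1}+b+\sigma_c}{c+1}.$$

Also $n\log P\gtrsim H(Y_1|G)\simeq b+F_1$. Lemma 1(1) and (3) give $F_M\simeq qb$. Telescoping, we obtain

$$n\log P\gtrsim b\,\tau_{\rm MAT}+\sigma/M,\qquad \sigma:=\max\{\sigma_1,\sigma_{M-1},0\}. \tag{8}$$

It remains to prove that $\sigma\gtrsim u/255$.

For $|C|=M-1$, let $s=H(X|U_C,G)$. Lemma 1(1) gives $s\simeq H(Y_l|U_C,G)$. Hence $F_{M-1}\simeq(M-1)(s+\sigma_{M-1})$. Moreover $F_{M-1}+s\simeq(q+1)b$. It follows that

$$s\gtrsim(q+1)u-\sigma. \tag{9}$$

### C. Many Levels Are Open to Four Users

Since $K\ge M+2$, we can fix a set $D$ of $M-2$ users disjoint from $\{1,2,3,4\}$. Write $Di$ for $D\cup\{i\}$.

Given $G$, for each $i\le4$ and each value of $U_{Di}$, draw a representative message vector from the corresponding conditional law of $W$. Make these draws independently of each other and of $W$. Let $\Theta$ consist of $G$ and all the representatives. Then $W$ is independent of $\Theta$.

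Let $\hat W^{(i)}$ be the representative of $U_{Di}(W)$. It is a copy of $W$ over $(U_{Di},G)$. Define the *levels*

$$\ell_{i,t}=\lambda\big(X_t(W)-X_t(\hat W^{(i)})\big),\qquad L=(\ell_{i,t})_{i\le4,\,t\le n}.$$

The variable $L$ is a function of $(W,\Theta)$, and $H(L)\lesssim0$. Given $(U_{Di},L,\Theta)$, the input $X_t$ lies in a known ball of radius $2^{\ell_{i,t}/2}$. By (6) and (7),

$$s\lesssim\sum_t\mathbb E\ell_{i,t}\lesssim s+\sigma. \tag{10}$$

**Lemma 4.** *Let $A=\sum_t\mathbb E\min_{i\le4}\ell_{i,t}$. Then $A\gtrsim(q+\frac23)u-11\sigma$.*

*Proof.*

*1) The largest level is fresh.* Let $f_{i,t}(L)$ be the entropy of $X_t$ given $(X^{t-1},U_{Di},\Theta)$, evaluated conditionally on the value of $L$. Lemma 1(4) gives $f_{i,t}\le\ell_{i,t}+\rho_t$, where $\rho_t=O(\mathbb E[\log\kappa_t|L])$. Also,

$$\sum_t\mathbb Ef_{i,t}=H(X|U_{Di},\Theta,L)\gtrsim s.$$

By (10), the nonnegative terms $\ell_{i,t}+\rho_t-f_{i,t}$ have total expectation $\lesssim\sigma$ for each $i$.

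Let $J_t$ be an index maximizing $\ell_{i,t}$. Apply Lemma 3(b) with $R=(X^{t-1},W_D,G^{t-1})$, and then (4). This gives

$$\sum_t\mathbb E\max_i\ell_{i,t}\lesssim4\sigma+\sum_t\mathbb Ef_{J_t,t}\lesssim4\sigma+(q+2)u. \tag{11}$$

*2) A level open to two users is open to all.* For a nonnegative sequence $a=(a_t)$ determined by $L$, put

$$|a|=\sum_t\mathbb Ea_t,\qquad \Gamma=\big(U_D,L,([X_t]_{a_t})_t\big),\qquad V_i=(\Gamma,W_i,Y_i).$$

If $a_t\le\ell_{i,t}$ for all $t$, then Lemma 1(4) and (10) give

$$H(X|V_i,\Theta)\gtrsim s-\sum_t\mathbb E(\ell_{i,t}-a_t)\gtrsim|a|-\sigma. \tag{12}$$

Take distinct $i,j,l\le4$ and set $a_t=\min\{\ell_{i,t},\ell_{j,t}\}$. By Lemma 1(1) and (12),

$$H(X|\Gamma,\Theta)\ge H(Y_i|V_j,\Theta)+H(X|V_i,\Theta)\gtrsim2|a|-2\sigma.$$

On the other hand, (3) and Lemma 1(3)–(4) give

$$H(X|\Gamma,\Theta)\le H(W_l,Y_l|\Gamma,\Theta)+H(X|V_l,\Theta)\lesssim|a|+\sum_t\mathbb E\min\{a_t,\ell_{l,t}\}.$$

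Comparing the two bounds,

$$\sum_t\mathbb E\big(\min\{\ell_{i,t},\ell_{j,t}\}-\ell_{l,t}\big)^+\lesssim2\sigma. \tag{13}$$

*3) Counting.* Sorting any four numbers shows that

$$\sum_i\ell_i\le\max_i\ell_i+3\min_i\ell_i+\sum_{\{i,j\},\,l\notin\{i,j\}}\big(\min\{\ell_i,\ell_j\}-\ell_l\big)^+.$$

The last sum has twelve terms. By (9), (10), (11) and (13),

$$4(q+1)u-4\sigma\lesssim(q+2)u+4\sigma+3A+24\sigma.$$

This proves the lemma. ∎

### D. Causality Limits These Levels

**Lemma 5.** *$A\lesssim(q+\frac35)u+6\sigma$.*

*Proof.* From now on $a_t=\min_{i\le4}\ell_{i,t}$. Thus $|a|=A$, and (12) holds for every $i\le4$.

*1) Three trapezoids with a common side.* Put $j(2)=3$, $j(3)=4$ and $j(4)=2$. For $m\in\{2,3,4\}$, let $Z^{(m)}$ be a copy of $W$ over $(U_m,L,\Theta)$, where $U_m=(W_m,Y_m)$. Take the three copies conditionally independent given $(W,\Theta)$. Define

$$S=\big(V_1(W),\ V_3(Z^{(2)}),\ V_4(Z^{(3)}),\ V_2(Z^{(4)})\big).$$

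Let $(W',Z'^{(2)},Z'^{(3)},Z'^{(4)})$ be a copy of $(W,Z^{(2)},Z^{(3)},Z^{(4)})$ over $(S,\Theta)$. Each of the eight vectors has the same joint law with $\Theta$ as $W$.

Fix $m$, and abbreviate $j=j(m)$, $Z=Z^{(m)}$ and $Z'=Z'^{(m)}$. By construction,

$$\begin{aligned}U_{D1}(W)&=U_{D1}(W'),& U_{Dj}(Z)&=U_{Dj}(Z'),\\ U_m(W)&=U_m(Z),& U_m(W')&=U_m(Z').\end{aligned} \tag{14}$$

*2) Entropies of the construction.* The variable $\Psi=(L,([Y_{m,t}]_{a_t})_t)$ is the same for $W$ and $Z$. Lemma 1(2) gives $H(\Psi|\Gamma,\Theta)\lesssim0$. Counting the values of $Y_m$ and using (3) gives $H(U_m|\Psi,\Theta)\lesssim A$. Hence

$$\begin{aligned}I(W;V_j(Z)|V_1(W),\Theta)&\lesssim I(W;V_j(Z)|\Psi,\Theta)\\&=I(U_m;V_j|\Psi,\Theta)\\&\lesssim A-H(Y_m|V_j,\Theta)\lesssim\sigma.\end{aligned}$$

The equality uses the definition of a copy. The last step uses Lemma 1(1) and (12). Since the three copies are conditionally independent given $(W,\Theta)$,

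$$I(W;S|V_1(W),\Theta)\lesssim3\sigma. \tag{15}$$

By (12) and (15),

$$H(X(W')|W,\Theta)\ge H(X(W)|S,\Theta)\gtrsim A-4\sigma.$$

Write $\Pi=(W,W')$ and $\Delta=\Lambda(W,W')$. The vectors $W$ and $W'$ share $M-1$ messages, so $H(W'|W)\le M(q+1)u$. Using also (6), we obtain

$$\Delta\gtrsim A-4\sigma,\qquad I(G;\Pi)\lesssim M(q+1)u-(A-4\sigma). \tag{16}$$

Next, $W'$ is independent of $(W,Z)$ given $(S,\Theta)$. Therefore (15) implies

$$I(Z;W'|W,\Theta)\le I(S;W'|V_1(W),\Theta)\lesssim3\sigma.$$

Also $H(Z|\Pi)\le(K-1)b$ and $H(Z|W,\Theta)=H(W|U_m,L,\Theta)\gtrsim(K-1)b-F_1$. Thus

$$I(G;Z|\Pi)\lesssim F_1+3\sigma. \tag{17}$$

Finally, (5) gives

$$\Lambda(W,Z)\gtrsim H(Y_1|U_m,L,\Theta)\gtrsim F_1-\sigma. \tag{18}$$

*3) What one trapezoid reveals.* Put

$$\xi_t=X_t(Z'),\qquad B_t=G_{Dj,t},\qquad \mathcal P_t=(G^{t-1},g_{1,t}).$$

Lemma 2 and (14) give

$$I(g_{m,t};\Pi,Z,\xi^{t-1}|\mathcal P_t)\ge\mathbb E\lambda\big(X_t(Z)-X_t(W)\big)-O(1). \tag{19}$$

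Let $\delta=X_t(W')-X_t(W)$ and $\delta'=\xi_t-X_t(Z)$. By (14), the quantities $G_{D1,t}\delta$, $B_t\delta'$ and $g_{m,t}(\delta-\delta')$ are all bounded.

Write $\delta'=c\delta+e$ with $e\perp\delta$. Then both $|c|\,|g_{j,t}\delta|$ and $|1-c|\,|g_{m,t}\delta|$ are at most $O(1)+\kappa_t\|e\|$. At least one of $|c|$ and $|1-c|$ is at least $\frac12$. Append the corresponding row to $G_{D1,t}$ and invert the resulting matrix. This gives $\|\delta\|=O(\kappa_t^2(1+\|e\|))$, so

$$\mathbb E\lambda(e)\ge\mathbb E\lambda(\delta)-O(1).$$

For fixed $\delta$ and $\delta'$, a standard Gaussian row maps both vectors to bounded numbers with probability $O(2^{-\lambda(\delta)-\lambda(e)})$. Each of the $M-2$ rows in $D$ does so. Row $j$ maps $\delta'$ to a bounded number, an event of probability $O(2^{-\lambda(e)})$. By Lemma 2,

$$I(B_t;\Pi,Z,\xi^t|\mathcal P_t,g_{m,t})\ge(2M-3)\,\mathbb E\lambda(\delta)-O(1). \tag{20}$$

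By the chain rule, the left sides of (19) and (20) add up to

$$\begin{aligned}&I(g_{m,t},B_t;\Pi|\mathcal P_t)+I(g_{m,t},B_t;Z|\Pi,\mathcal P_t)\\&\quad+I(g_{m,t},B_t;\xi^{t-1}|\Pi,Z,\mathcal P_t)+I(B_t;\xi_t|\Pi,Z,\xi^{t-1},\mathcal P_t,g_{m,t}).\end{aligned}$$

Sum over $t$, and call the sum of the first terms $\Phi_m$. The second terms sum to at most $I(G;Z|\Pi)$. The third terms sum to at most

$$\sum_tI(G_t;\xi^{t-1}|\Pi,Z,G^{t-1})=\sum_tI(G_{t+1},\dots,G_n;\xi_t|\Pi,Z,\xi^{t-1},G^t).$$

The fourth term is at most $I(G_t;\xi_t|\Pi,Z,\xi^{t-1},G^{t-1},g_{m,t})$. The third and fourth terms together therefore contribute at most

$$\sum_tH(\xi_t|\Pi,Z,\xi^{t-1},G^{t-1},g_{m,t}). \tag{21}$$

By (14), the conditioning in (21) determines the $M$ components of $Z'$ indexed by $D\cup\{j,m\}$. It also determines $Y_{m,t}(Z')=Y_{m,t}(W')$. Since $(Z',G)$ has the law of $(W,G)$, Lemma 3(a) and (4) bound (21) by $(M-1)qu+O(n)$.

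Combining this bound with (17)–(20), the terms $F_1$ cancel and

$$\Phi_m\gtrsim(2M-3)\Delta-(M-1)qu-4\sigma. \tag{22}$$

*4) Comparison with (16).* Lemma 2 gives $\sum_tI(g_{1,t};\Pi|G^{t-1})\gtrsim\Delta$. Hence

$$I(G;\Pi)\gtrsim\Delta+\sum_tI(G_t;\Pi|\mathcal P_t). \tag{23}$$

If $M\ge3$, bound the last sum below by $\Phi_2$. Then (16) and (22) give

$$(2M-1)(A-4\sigma)\lesssim(2M-1)qu+Mu+4\sigma.$$

The lemma follows because $M/(2M-1)\le3/5$.

If $M=2$, then $D$ is empty. The three sums $\Phi_m$ concern the three pairs of rows from $\{2,3,4\}$. These rows are independent given $\mathcal P_t$, so the function $\phi(C)=I(G_{C,t};\Pi|\mathcal P_t)$ is supermodular. In particular,

$$\phi(23)+\phi(34)+\phi(24)\le\phi(234)+\phi(3)+\phi(24)\le2\phi(234).$$

The last sum in (23) is thus at least $\frac12(\Phi_2+\Phi_3+\Phi_4)$. Now (16) and (22) give

$$\tfrac72(A-4\sigma)\lesssim\tfrac72qu+2u+6\sigma.$$

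Since $4/7<3/5$, the lemma follows in this case too. ∎

### E. Completion of the Proof

Lemmas 4 and 5 give $u/15\lesssim17\sigma$, that is, $\sigma\gtrsim b/(255M)$. By (8),

$$n\log P\gtrsim b\Big(\tau_{\rm MAT}+\frac1{255M^2}\Big).$$

The sum rate is $Kb/n$. Letting $n\to\infty$ and then $P\to\infty$ proves Theorem 1. ∎

**Remark 1 (The role of $K\ge M+2$).** With only three users outside $D$, the count in Lemma 4 gives $q+\frac12$ in place of $q+\frac23$, and no contradiction arises. This agrees with the tightness of (1) at $(M,K)=(2,3)$ [2, Theorem 5].

## V. An Inner Bound on the Sum-DoF

**Theorem 2.** *With stale feedback and $2\le M\le K$,*

$$\tau\le\frac KM+\Big(1-\frac1M\Big)(1+\ln M)<\tau_{\rm MAT}+1.43.$$

*Proof.* The second inequality follows from $\eta_M>\ln M+0.57$. For the first, we construct a two-phase scheme that matches past channel states with one another.

### A. Quantized States

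Fix $\epsilon>0$. Call a slot *regular* if every channel row has norm at most $r$ and first entry of modulus at least $1/r$. Choose $r$ so that a slot is regular with probability at least $1-\epsilon$. Transmissions in irregular slots are repeated, and we count only regular slots below.

Partition the allowed rows into finitely many cells of diameter at most $P^{-1/2}$. Replace each row by a fixed point of its cell. The quantized matrix $\hat G$ in a regular slot then has i.i.d. rows with a finitely supported law $\hat\mu$. For inputs of norm at most $\sqrt P$, quantization adds only bounded noise.

To *broadcast* a scalar means to send it alone from the first antenna. Every user then obtains it up to noise of bounded variance.

Each user has $\nu$ data vectors in $\mathbb C^M$, and $\nu\to\infty$ at fixed $P$. All counts below hold with high probability by the law of large numbers. The $o(\nu)$ objects left unmatched at any step are broadcast entry by entry.

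### B. Phase One (Generate Common Vectors)

Send each data vector once, using $K\nu$ slots. Give each vector of user $k$ a list of $M-1$ labels. Each label is the quantized state of that vector's slot, with row $k$ replaced by a fresh public sample from $\hat\mu$. Every label has law $\hat\mu^K$.

For each $i\le M-1$, form groups $(v_1,\dots,v_K)$ containing one vector per user, all with the same $i$th label $\hat G$. Give their sum $v=\sum_lv_l$ the label $\hat G$.

For $l\ne k$, row $k$ of this label is the actual quantized row of user $k$ in the slot of $v_l$. Thus user $k$ has already received $\hat g_kv_l$. If it learns $\hat g_kv$, it can compute $\hat g_kv_k$. The $M-1$ labels and its own reception then give it $M$ equations for each of its vectors. The rows of these equations are i.i.d. with law $\hat\mu$.

Up to $o(\nu)$, there are $w=(M-1)\nu$ sums, and their labels have empirical law tending to $\hat\mu^K$. It remains to deliver $\hat g_kv$ to every user $k$, for each sum $v$.

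### C. Phase Two (Exchange Desired and Observed States)

Fix an integer $N$. Choose a set $\mathcal A\subset\mathbb C^N$ of $\lceil N^2/\epsilon\rceil$ vectors, any $N$ of which are linearly independent.

A *state* is a pair $\mathsf s=(\hat G,\alpha)$ with $\alpha\in\mathcal A$. Let $\pi$ be the product of $\hat\mu^K$ and the uniform law on $\mathcal A$. For $Q\in\mathbb C^{M\times N}$, put $\langle\mathsf s,Q\rangle_k=\hat g_kQ\alpha$.

A *packet of order $j$* is a matrix $Q$ together with a list $(\mathsf s_1,\dots,\mathsf s_j)$. It is *delivered* when every user $k$ knows $\langle\mathsf s_i,Q\rangle_k$ for all $i\le j$. A collection of order-$j$ packets is *balanced* if each list $\mathbf s$ occurs $(w/j)\pi^j(\mathbf s)+o(\nu)$ times.

*1) Initialization.* Arrange the sums into a balanced collection of order $N$. For a list $((\hat G_i,\alpha_i))_{i\le N}$, take sums $v^{(i)}$ with labels $\hat G_i$, and define $Q$ by $Q\alpha_i=v^{(i)}$.

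If two of the $\alpha_i$ coincide, set $Q=0$ and broadcast those sums instead. This costs at most $\epsilon Mw+o(\nu)$ slots.

*2) Raising the order.* Send each order-$j$ packet once as $x=Q\alpha$, where $\alpha$ is a public uniform sample from $\mathcal A$. This uses $w/j+o(\nu)$ slots. Once the channel has been fed back, append the realized state to the packet's list.

The extended lists have empirical law tending to $\pi^{j+1}$, which is invariant under cyclic shifts. For each list $\mathbf s=(\mathsf s_1,\dots,\mathsf s_{j+1})$, we can therefore form

$$\frac{w}{j(j+1)}\,\pi^{j+1}(\mathbf s)-o(\nu)$$

groups, each containing one packet for each of the $j+1$ shifts of $\mathbf s$. No packet is used twice.

Index each group so that $Q_i$ was transmitted in state $\mathsf s_i$. Replace the group by the $j$ packets

$$Q_i-Q_{j+1},\qquad i=1,\dots,j,$$

each with list $\mathbf s$. The result is a balanced collection of order $j+1$.

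*3) Decoding.* Suppose the new packets have been delivered. User $k$ has received $\langle\mathsf s_i,Q_i\rangle_k$ for every $i\le j+1$. It computes

$$\langle\mathsf s_i,Q_{j+1}\rangle_k=\langle\mathsf s_i,Q_i\rangle_k-\langle\mathsf s_i,Q_i-Q_{j+1}\rangle_k.$$

Adding back the delivered differences gives $\langle\mathsf s_i,Q_{i'}\rangle_k$ for all $i$ and $i'$. Thus the old packets are delivered as well.

*4) Termination.* At order $MN$ there are $w/(MN)+o(\nu)$ packets, each with $MN$ entries. Broadcast all of them. Apart from the $O(\epsilon\nu)$ overhead, phase two takes

$$w\Big(1+\sum_{j=N}^{MN-1}\frac1j\Big)$$

slots. As $N\to\infty$, this tends to $w(1+\ln M)$.

### D. Achievable Rate

Fix $\epsilon$, $N$ and $\mathcal A$. Each input combines boundedly many data symbols with bounded coefficients. Each decoded equation combines boundedly many outputs with bounded coefficients. These bounds do not depend on $P$ or $\nu$.

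Draw the data symbols uniformly from a square constellation with spacing $P^\epsilon$ and amplitude a sufficiently small constant times $\sqrt P$. The power constraint then holds, and each final equation has noise of bounded second moment.

As $P\to\infty$, the final $M\times M$ coefficient matrices converge in law to an almost surely invertible matrix. Truncate the frame at a fixed length that exceeds the nominal count by $O(\epsilon\nu)$, and take $\nu=\nu(P)$ large. The symbol error probability then tends to zero.

By Fano's inequality, each user has mutual information at least $M\nu(1-2\epsilon-o(1))\log P$ per frame. Coding over independent frames achieves these rates, and the public randomness can be fixed as part of the code.

Letting $\epsilon\to0$ and $N\to\infty$ gives $M\nu$ symbols per user in $K\nu+w(1+\ln M)$ slots. This proves Theorem 2. ∎

**Corollary 1.** *The ratio of the sum-DoF to the bound (1) is at least $\eta_K/(\eta_K+1.43)$. It therefore tends to one as $K\to\infty$, uniformly in $M$.*

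*Proof.* Use $\tau_{\rm MAT}\ge\eta_K$ in Theorem 2. The cases $M=1$ and $M\ge K$ are exact by [2]. ∎

## VI. CSI Feedback Frequency–DoF Gain Trade-Off

For periodic feedback with $K\ge M$, Chen, Yang and Elia [4, Theorem 1] proved that

$$\sum_{k=1}^K\frac{d_k}{\min\{k,M\}}\le1+(\eta_M-1)\omega$$

for every ordering of the users, where $d_k$ is the DoF of the $k$th user. This strengthens the bound of [3]. Averaging over the orderings and using $d\le M$ gives $\tau(\omega)\ge\tau_{\rm out}$, where $\tau_{\rm out}$ is the unique solution of

$$\tau_{\rm out}=K/M+(1-\omega\tau_{\rm out})^+(\eta_M-1).$$

**Theorem 3.** *Let $2\le M\le K$ and $\beta=1-1/M$. Let $\tau_{\rm in}$ be the unique solution of*

$$\tau_{\rm in}=K/M+\beta+(\beta-\omega\tau_{\rm in})^+\ln M.$$

*For every feedback frequency $\omega$,*

$$\tau_{\rm out}\le\tau(\omega)\le\tau_{\rm in}<\tau_{\rm out}+1.43.$$

*If $K\ge M+2$, then $\tau(\omega)>\tau_{\rm out}$ for all sufficiently small $\omega$.*

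*Proof.*

*1) Achievability.* Run many frames of length $T$ consecutively. In each frame, reserve $p=\min\{w,\omega T\}$ of the sums from phase one, with empirical label law tending to $\hat\mu^K$.

Deliver these sums in $p$ current-CSIT slots of the next frame. On seeing the state $\hat G$, the transmitter sends a reserved sum with that label. One slot then serves all $K$ users. The remaining sums go through phase two.

Up to the vanishing overheads of Section V and one extra final frame,

$$T=K\nu+p+(w-p)(1+\ln M).$$

Dividing by $M\nu$ gives the equation for $\tau_{\rm in}$.

*2) The gap.* Since $\tau_{\rm in}\ge\tau_{\rm out}$,

$$\tau_{\rm in}-\tau_{\rm out}\le\beta+(1-\omega\tau_{\rm out})^+(\ln M-\eta_M+1)<1.43.$$

*3) Strictness.* A transmitter with stale feedback can simulate a periodic-feedback code. It stays silent in the current-CSIT slots, and later sends their rounded inputs as a common message.

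These inputs have entropy at most $M\omega n\log P+O(n)$. A common message can be sent at rate $\log P-O(1)$. As in the derivation of (3), giving a user these rounded inputs in place of the missing outputs loses only $O(n)$ bits of mutual information.

Coding over many blocks gives $\tau(0)\le(1+M\omega)\tau(\omega)$. For small $\omega$, Theorem 1 then implies $\tau(\omega)>\tau_{\rm MAT}\ge\tau_{\rm out}$. ∎

**Remark 2 (More users reduce the need for current CSI).** Lee and Heath [1] conjectured that additional users lower the required feedback frequency. Theorem 3 gives a quantitative form of this effect. A frequency of $\omega=\frac{M-1}{K+M-1}$ already achieves $\frac{MK}{K+M-1}$ DoF.

## VII. Comparisons with Related Techniques

The rounding and the alignment probability in Lemma 2 come from the aligned image sets method of Davoodi and Jafar [8]. The telescoping in Section IV-B is the MAT converse, in the form used in [4], with its slack retained.

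Conditionally independent copies are the device behind the non-Shannon inequality of Zhang and Yeung [9]. Counting trapezoids in this way resembles the argument of Katz and Tao [10] for arithmetic projections. The new steps are Lemmas 4 and 5. They identify the structure forced by near equality in (1), and show that this structure conflicts with causality.

The inner bound uses channel matching, as in ergodic interference alignment [11] and its delayed-feedback version [12]. Phase one imitates the blind alignment pattern of [13] with labels chosen after transmission. Phase two follows the recursive style of [2]. There, the order of a symbol counts the users who want it. Here every packet serves all users, and its order counts the equations that each user wants.

## VIII. Conclusion

For two or more antennas, the MAT outer bound is not achievable whenever the users outnumber the antennas by at least two. This holds for nonlinear as well as linear codes. The error of the bound in $K/d$ is nevertheless less than $1.43$ for all system sizes, and the same accuracy holds for the known outer bound at every feedback frequency. The exact constant within (2) remains open, as does the extension of the strict converse to block fading.
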